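\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof.}]}{\hfill$\Box$\end{trivlist}}

\newcommand{\PCFLP}{\ensuremath{\mathsf{PCFL}_\oplus}}
\newcommand{\bty}{\mathbf{bool}}
\newcommand{\ity}{\mathbf{int}}
\newcommand{\tru}{\mathsf{true}}
\newcommand{\fal}{\mathsf{false}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\cons}{\mathsf{cons}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\sel}{\mathsf{sel}}
\newcommand{\isnil}{\mathsf{null}}
\newcommand{\op}{\mathbin{\mathsf{op}}}
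\newcommand{\fix}[1]{\mathsf{fix}\,#1.\,}
\newcommand{\ifte}[3]{\mathsf{if}\;#1\;\mathsf{then}\;#2\;\mathsf{else}\;#3}
\newcommand{\letin}[3]{\mathsf{let}\;#1=#2\;\mathsf{in}\;#3}
\newcommand{\coin}{\mathsf{coin}}
\newcommand{\ev}{\mathit{eval}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\den}[1]{\llparenthesis #1\rrparenthesis}
\newcommand{\val}{\mathsf{v}}
\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\suc}{\mathsf{P}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\qry}{\mathsf{q}}
\newcommand{\gd}{\mathsf{g}}
\newcommand{\watch}{\mathsf{watch}}
\newcommand{\force}{\mathsf{force}}
\newcommand{\delay}{\mathsf{delay}}
\newcommand{\crit}{\mathsf{crit}}
\newcommand{\on}[1]{\{#1\}}

\begin{document}

\title{On Queries, Tests, and Full Abstraction\\ in Call-by-Value Probabilistic $\lambda$-Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
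\maketitle

\begin{abstract}
Applicative bisimilarity is known to coincide with context equivalence in a call-by-value probabilistic $\lambda$-calculus. We show that the coincidence holds query by query: at every type, and for every finite pattern of queries, contexts following that pattern separate exactly the programs separated by tests of that shape. In particular, the least number of queries a context needs is the size of a smallest separating test. We then turn to the asymmetric case. Conjunctive tests characterize the contextual preorder at first-order types. At every other type, no relation treating the labels of the underlying Markov chain as opaque can do so.
\end{abstract}

\section{Introduction}
A randomized program often keeps a secret, and an observer learns about it by asking questions. Whether two such programs can be told apart is then only a first issue. One also wants to know how many questions this takes: a one-time pad and a $k$-wise independent hash function are useful because they resist observers who ask few. When programs are higher-order, the observer has a further resource. It can pass to the program a function which, once called, questions the program again.

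The standard way to avoid reasoning about all observers is applicative bisimulation~\cite{Abramsky}. Dal Lago, Sangiorgi and Alberti~\cite{DSA} adapted it to probabilistic $\lambda$-calculi by seeing programs as states of a labelled Markov chain, whose labels include the possible arguments. Crubill\'e and Dal Lago~\cite{CDL14} proved that in the call-by-value language \PCFLP\ bisimilarity \emph{coincides} with context equivalence. Their proof of completeness turns each of the conjunctive tests of~\cite{vBMOW} into a context, and their proof of soundness uses Howe's method. They also showed that similarity is strictly finer than the contextual preorder. Full abstraction for bisimilarity has since been obtained for variants of call-by-name~\cite{KP,CP} and for continuous distributions with continuous primitives~\cite{BCDG}. Affine and linear contexts have been characterized by traces~\cite{CDL15,CaDL}. In the asymmetric case, full abstraction has been recovered by adding parallel disjunction to the language~\cite{CDSV}, or by leaving the applicative chain for environmental simulations, whose arguments are built from earlier results~\cite{SV}. A related construction on tuples characterizes context distance~\cite{CDL17}.

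In this paper, we strengthen the theorem of~\cite{CDL14} in two ways. First, we make it exact about resources. A run of a context makes \emph{queries} to the program: it evaluates it, calls a function it returned, forces a component of the result, and so on. These queries form a forest, and so do the evaluations prescribed by a test. We prove that for every type and every finite forest $F$, two programs agree on the tests of shape $F$ if and only if every context converges on them with query forest $F$ with the same probability (Theorem~\ref{thm:main}). Thus adaptive choices and nested calls never save a single query in detecting a difference. The theorem of~\cite{CDL14} follows by summing over $F$.

Second, we ask whether the same tests, compared by $\leq$ rather than $=$, characterize the contextual preorder of the sequential language. They do if and only if the type is first-order, whatever the types of the free variables (Theorem~\ref{thm:dich}). Moreover, at the other types nothing is gained by looking for a better test language or a better notion of simulation on the chain. At each of them there are two pairs of programs whose chains are \emph{isomorphic}, up to a permutation of labels, although only one pair is contextually ordered.

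Technically, we replace Howe's method by power series. The model is the weighted relational one~\cite{LMMP}, in a call-by-value form close to~\cite{ET}. Reading a coefficient by a term with parameters is the idea of Ehrhard, Pagani and Tasson~\cite{EPT,ET}, and counting uses of a subterm with marked coins appears in~\cite{Ehr}. What we add is that a monomial has a shape, that this shape is the query forest of the runs it accounts for, and that the monomial can be read by tests of that same shape. The positive half of Theorem~\ref{thm:dich} is what one would expect from~\cite{SV}, since a ground argument cannot mention an earlier result. Its negative half rests on a different idea: a critical branching process renames arguments bijectively, yet weakens nested calls.

\section{Two Motivating Examples}\label{sec:ex}
Consider the one-bit one-time pad with an encryption oracle, an example from~\cite{CDL14}:
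\[
A_i=\lambda x_1.\lambda x_2.\,\letin{z}{\tru\oplus\fal}{\langle x_i\;\mathsf{xor}\;z,\ \lambda w.\,w\;\mathsf{xor}\;z\rangle}\qquad(i=1,2).
\]
These programs are inequivalent, and full abstraction has no more to say about them. An attack evaluates the program, supplies two messages, forces both components of the pair and calls the oracle: six queries in all. We would like to prove that five never suffice by looking only at tests, which are fixed in advance and pass only closed arguments.

At higher types, such a restriction looks dangerous. Write $\star$ for $\tru$, and take the following values of type $(\bty\to\bty)\to\bty$:
\[
V_0=\lambda g.\,(g\star;\star),\qquad V_{1/2}=\lambda g.\,\star\oplus(g\star;\star),\qquad V_1=\lambda g.\,\star .
\]
If $g\star$ converges with probability $p$, then $V_u\,g$ converges with probability $u+(1-u)p$. A test multiplies such factors, with $p$ independent of $u$, so its success probability is a convex, nondecreasing function of $u$. Hence no test prefers $M=V_{1/2}$ to $N=(V_0\oplus V_1)\oplus V_1$. But the context
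\[
\letin{x}{[\cdot]}{x\,(\lambda y.\,x\,(\lambda y.\,x\,(\lambda y.\Omega)))}
\]
converges on $V_u$ with probability $1-(1-u)^3$. This gives $7/8$ for $M$ and $3/4$ for $N$. Nested calls therefore do something that tests cannot. We will see that this matters for inequalities and never for equalities.

\section{Programs, Tests, and Queries}
\subsection{Terms and Their Operational Semantics}
Types and terms are given by
\begin{align*}
\sigma,\tau,\rho&::=\gamma\mid\sigma\to\sigma\mid\sigma\times\sigma\mid[\sigma],\qquad\qquad\gamma::=\bty\mid\ity,\\
V,U,W&::=x\mid c\mid\lambda x.M\mid\fix{x}M\mid\langle M,M\rangle\mid M::M,\\
M,N,Q&::=V\mid MM\mid M\oplus M\mid M\op M\mid\ifte{M}{M}{M}\mid\sel\,M\mid\isnil\,M.
\end{align*}
The $V$ are \emph{values}. A constant $c$ is a numeral, a boolean or $\nil$, and a \emph{selector} $\sel$ is one of $\fst,\snd,\hd,\tl$. The operators $\mathsf{op}$ form a finite set of computable operations on numerals that includes $+$, $\leq$ and $=$. Typing is as usual, with fixpoints at function types only. We omit the annotations that make types unique. A \emph{program} is a closed term. The type $\sigma$ is \emph{first-order} if it is generated by
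\[
\phi::=\gamma\mid\gamma\to\phi\mid\phi\times\phi\mid[\phi].
\]

This is \PCFLP, except for the list destructors. In~\cite{CDL14} there is a single destructor $\mathsf{case}$, which evaluates both head and tail and is definable here. With it alone, $\tru::\Omega$ and $\fal::\Omega$ are context equivalent although the Markov chain separates them. We therefore take as primitives the operations that the chain uses.

Reduction takes place in evaluation contexts
\[
E::=[\cdot]\mid EM\mid VE\mid E\op M\mid V\op E\mid\ifte{E}{M}{M}\mid\sel\,E\mid\isnil\,E.
\]
We have $(\lambda x.M)V\to M[V/x]$ and $(\fix{x}M)V\to M[\fix{x}M/x]\,V$. The term $M\oplus N$ steps to either operand with probability $\frac12$. A selector returns the corresponding component of a pair or a cons, unevaluated, while $\hd\,\nil$ and $\tl\,\nil$ step to themselves. Operators, conditionals and $\isnil$ have their usual rules.

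A \emph{run} is a finite reduction sequence ending in a value, together with its choices. A run with $j$ choices has weight $2^{-j}$. We write $\sem{M}(V)$ for the total weight of the runs from $M$ to $V$, $\Prb(M)$ for that of all runs from $M$, and $\Prb_n(M)$ for that of the runs of length at most $n$. We abbreviate $(\fix{x}x)\,0$ as $\Omega$ and $(\lambda x.N)M$ as $\letin{x}{M}{N}$, or as $M;N$ if $x$ is not free in $N$. For a dyadic $r\in[0,1]$, the program $\coin_r$ returns $\star=\tru$ with probability $r$ and diverges otherwise.

For terms of type $\sigma$ in a typing context $\Gamma$, we write $\Gamma\vdash M\leq N:\sigma$ if $\Prb(C[M])\leq\Prb(C[N])$ for all well-typed closing contexts $C$. The induced equivalence is $\equiv$. Contexts may have any number of holes; this does not affect $\leq$, since holes can be filled one at a time. A \emph{$\Gamma$-closure} $\xi$ substitutes closed values for the variables of $\Gamma$.

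\subsection{The Labelled Markov Chain}
The chain of~\cite{CDL14} has a state $M$ for each program and a further state $\hat V$ for each closed value. Its transition probabilities $\mathcal P(s,l,s')$ are as follows. The state $M$ moves to $\hat V$ under the label $\ev$ with probability $\sem{M}(V)$. All other transitions have probability $1$:
\begin{itemize}
\item every state loops under the label given by its type;
\item if $V$ is a function and $U$ a closed value of its argument type, $\hat V$ moves under the label $U$ to the one-step reduct of $VU$;
\item if $V$ is a pair or a cons, $\hat V$ moves under each applicable selector to the corresponding component;
\item if $c$ is a constant, $\hat c$ loops under a label $c?$.
\end{itemize}
Applicative bisimilarity $\sim$ is probabilistic bisimilarity~\cite{LS} on this chain. \emph{Tests} are given by $t::=\omega\mid l\cdot t\mid\langle t,t\rangle$, and their success probabilities by
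\[
\suc(s,\omega)=1,\qquad\suc(s,l\cdot t)=\sum_{s'}\mathcal P(s,l,s')\,\suc(s',t),\qquad\suc(s,\langle t,t'\rangle)=\suc(s,t)\,\suc(s,t').
\]
We use the following result only to phrase Corollary~\ref{cor:fa} in terms of bisimilarity.

\begin{proposition}[\cite{vBMOW}; see {\cite[Section 5.2]{CDL14}}]\label{prop:vb}
Two states of a countable labelled Markov chain are bisimilar iff every test succeeds on them with the same probability.
\end{proposition}

\subsection{What Tests and Contexts Ask}
A \emph{forest} is a finite disjoint union of rooted unordered trees, up to isomorphism. We write $|F|$ for its number of nodes, $F+G$ for disjoint union, and ${\bullet}F$ for the tree obtained by putting a new root above $F$. The \emph{shape} of a test records its evaluations:
\[
\sh(\omega)=\emptyset,\quad\sh(\langle t,t'\rangle)=\sh(t)+\sh(t'),\quad\sh(\ev\cdot t)={\bullet}\sh(t),\quad\sh(l\cdot t)=\sh(t)\ \ (l\neq\ev).
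\]
To obtain the same information from a context, we put a monitor around the program.

\begin{definition}\label{def:mon}
For each name $v$, add a term former $\qry_v(Q)$, which has the type of $Q$ and is not a value. Let $\watch_w(Q)$ be $\letin{r}{Q}{B}$, where $B$ is
\[
r,\qquad\lambda y.\,\qry_w(r\,y),\qquad\langle\qry_w(\fst\,r),\qry_w(\snd\,r)\rangle,\qquad\ifte{\isnil\,r}{\nil}{\qry_w(\hd\,r)::\qry_w(\tl\,r)}
\]
according to whether $Q$ has ground, function, product or list type. A \emph{query} is a step
\[
E[\qry_v(Q)]\to E[\watch_w(Q)],
\]
where $w$ is a fresh name, declared to be a child of $v$. For a program $M$, a \emph{run of $C$ on $M$} is a run of $C[\qry_o(M)]$. The names it creates form its \emph{query forest}, whose roots are the children of $o$. The total weight of the runs with query forest $F$ is $\Prb(C,M,F)$.
\end{definition}
Queries are recorded wherever they occur, including inside a function that the context has passed to the program. Such a function may in turn use its own arguments freely, just as a label may during one transition of the chain.

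Tests are turned into terms essentially as in~\cite{CDL14}. Define terms $t\on{Q}$ and $t\on{\hat x}$ of type $\bty$, for a term $Q$ and a variable $x$. In both forms, $\omega$ gives $\star$, a conjunction gives the sequence of its two translations, and a prefix with the correct type label is skipped. Moreover,
\begin{align*}
(\ev\cdot t)\on{Q}&=\letin{x}{Q}{t\on{\hat x}}, & (U\cdot t)\on{\hat x}&=t\on{xU},\\
(c?\cdot t)\on{\hat x}&=\ifte{x\text{ is }c}{t\on{\hat x}}{\Omega}, & (\fst\cdot t)\on{\hat x}&=t\on{\fst\,x},\\
(\hd\cdot t)\on{\hat x}&=\ifte{\isnil\,x}{\Omega}{t\on{\hd\,x}},
\end{align*}
and likewise for $\snd$ and $\tl$. The remaining cases, including the ill-typed ones, give $\Omega$.

\begin{lemma}\label{lem:test}
For every program $M$ we have $\Prb(t\on{M})=\suc(M,t)$, and every run of the context $t\on{[\cdot]}$ on $M$ has query forest $\sh(t)$.
\end{lemma}
\begin{proof}
The equation is proved by induction on $t$, together with $\Prb(t\on{\hat x}[V/x])=\suc(\hat V,t)$. For arguments and selectors, note that $\suc(M,t)$ depends only on $\sem{M}$ and the type of $M$. Note also that $VU$ and $\sel\,V$ reduce to the target of the corresponding transition.

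In a monitored run, each occurrence of $\ev$ causes one query. Its parent is the query caused by the nearest enclosing $\ev$, or $o$ if there is none. Neither $M$ nor the labels contain monitors, so there are no other queries.
\end{proof}

\section{Programs as Power Series}
\subsection{The Definition}
Each type has \emph{tags}, and each tag has \emph{atoms}. A \emph{point} of a type is a tag together with a finite multiset of atoms of that tag. The definition is inductive:
\begin{itemize}
\item the tags of a ground type are its constants, and they have no atoms;
\item $\tau\to\rho$ has one tag, whose atoms are the pairs $(a,b)$ of a point of $\tau$ and a point of $\rho$;
\item $\tau\times\rho$ has one tag, whose atoms are $(\fst,a)$ and $(\snd,b)$, for points $a$ of $\tau$ and $b$ of $\rho$;
\item $[\tau]$ has the tag $\nil$, without atoms, and the tag $\cons$, whose atoms are $(\hd,a)$ and $(\tl,b)$, for points $a$ of $\tau$ and $b$ of $[\tau]$.
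\end{itemize}
We identify a tag with its point without atoms, and write $[\alpha]$ for the point whose only atom is $\alpha$.

Let $R$ range over the semirings of formal power series in countably many commuting variables, with coefficients in $[0,\infty]$ and $0\cdot\infty=0$. All countable sums exist in $R$. Any assignment of elements of $R'$ to the variables of $R$ extends to a \emph{substitution} $R\to R'$, which preserves finite products, countable sums and suprema of increasing sequences.

A \emph{semantic value} $d$ over $R$ is a tag together with a weight $d_\alpha\in R$ for each atom $\alpha$ of that tag. For a point $a$, let $d^a=\prod_{\alpha\in a}d_\alpha$ if $a$ and $d$ have the same tag, and $d^a=0$ otherwise. The \emph{generic value} of a tag has fresh variables $X_\alpha$ as weights.

Fix an environment $\eta$ mapping variables to semantic values. A value $V$ denotes a semantic value $\val(V)$, and a term $M$ denotes a family $\den{M}_a\in R$ indexed by the points of its type. For terms, $\den{V}_a=\val(V)^a$ and
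\begin{align*}
\den{MN}_b&=\textstyle\sum_a\den{M}_{[(a,b)]}\den{N}_a, &
\den{M\oplus N}_b&=\tfrac12\den{M}_b+\tfrac12\den{N}_b,\\
\den{\sel\,M}_b&=\den{M}_{[(\sel,b)]}, &
\den{M\op N}_c&=\textstyle\sum_{i\op j=c}\den{M}_i\den{N}_j,\\
\den{\isnil\,M}_\tru&=\den{M}_\nil, &
\den{\isnil\,M}_\fal&=\den{M}_\cons,
\end{align*}
\[
\den{\ifte{Q}{M}{N}}_b=\den{Q}_\tru\den{M}_b+\den{Q}_\fal\den{N}_b .
\]
For values, the tag is the evident one, $\val(x)=\eta(x)$, and:
\begin{itemize}
\item if $V$ is a pair or a cons whose component under $\sel$ is $M$, then $\val(V)_{(\sel,b)}=\den{M}_b$;
\item $\val(\lambda x.M)_{(a,b)}$ is the coefficient of $X^a$ in $\den{M}_b$, computed with $x$ bound to the generic value of the tag of $a$;
\item $\val(\fix{x}M)$ is the least $d$ such that $d_{(a,b)}=\den{M}_{[(a,b)]}$ when $x$ is bound to $d$.
\end{itemize}
Every clause preserves increasing suprema of weights, so the last one is well defined and $d$ is the supremum of the iterates from $0$. We also allow closed atomic terms whose denotation is a prescribed family.

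\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Denotations commute with substitutions $R\to R'$, applied to the environment and to the prescribed families.
\item With $x$ bound to $d$, we have $\den{M}_b=\sum_a\val(\lambda x.M)_{(a,b)}\,d^a$.
\item $\den{(\lambda x.M)V}=\den{M[V/x]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is an induction on the term. For an abstraction, extend the substitution by fixing the fresh variables $X_\alpha$; the extension commutes with taking the coefficient of $X^a$. For a fixpoint, apply the induction hypothesis to each iterate.

The second claim follows from the first, substituting $d_\alpha$ for $X_\alpha$. By the second, $\den{(\lambda x.M)V}$ is $\den{M}$ with $x$ bound to $\val(V)$. This equals $\den{M[V/x]}$ by induction on $M$, using the first claim to add fresh variables under a binder.
\end{proof}
In particular $\den{M;N}_b=(\sum_\iota\den{M}_\iota)\den{N}_b$, where $\iota$ ranges over tags.

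\subsection{Adequacy}
\begin{proposition}\label{prop:adeq}
For every program $M$ we have $\den{M}_a=\sum_V\sem{M}(V)\,\val(V)^a$. Hence $\Prb(M)=\den{M;\star}_\tru$.
\end{proposition}
\begin{proof}
Take a fresh variable $z$. Multiply by $z$ the right-hand side of every clause for a non-value, and that of the equation for $\mathsf{fix}$. Call the resulting denotation $\den{\cdot}^z$. Lemma~\ref{lem:basic} holds for it with the same proof, except that its last equation becomes $\den{(\lambda x.M)V}^z=z\den{M[V/x]}^z$.

If $M$ steps to terms $M_i$ with probabilities $p_i$, then
\[
\den{M}^z=z\sum_ip_i\den{M_i}^z .
\]
For a $\beta$-redex this is the equation just given. For a fixpoint redex it follows from the equation defining $\val(\fix{x}M)$, and for the other redexes it is immediate. It extends to $E[M]$ because $\den{E[M]}^z$ is linear in $\den{M}^z$.

Iterating $n$ times gives a sum over the runs of length less than $n$, plus a multiple of $z^n$. Comparing coefficients, we get
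\[
\den{M}^z=\sum_{\text{runs}}\text{weight}\cdot z^{\text{length}}\cdot\den{\text{final value}}^z .
\]
Substitute $1$ for $z$. The last claim follows since $\sum_\iota\val(V)^\iota=1$.
\end{proof}

A \emph{parametric term} may contain atomic terms $\coin_\theta$, where the \emph{parameter} $\theta$ is a variable of $R$, $\den{\coin_\theta}_\tru=\theta$ and $\den{\coin_\theta}_\fal=0$. Replacing parameters by dyadic numbers in $[0,1]$ gives an ordinary term, an \emph{instance}. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:adeq}, its denotation is obtained by evaluating the series at those numbers. We write
\[
\textstyle\bigoplus_{i=1}^n\theta_iQ_i\quad\text{for}\quad(\coin_{\theta_1};Q_1)\oplus((\coin_{\theta_2};Q_2)\oplus(\cdots\oplus\Omega)).
\]
This term is $\Omega$ if $n=0$, and it denotes $\sum_i2^{-i}\theta_i\den{Q_i}$.

\begin{lemma}\label{lem:id}
If two series in $n$ variables, with coefficients in $[0,\infty]$, take the same finite value at every dyadic point of $[0,1]^n$, then they have the same coefficients.
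\end{lemma}
\begin{proof}
Finiteness at $(1,\ldots,1)$ gives uniform convergence on the cube. So the sums are continuous and agree on the cube, and their derivatives at the origin agree.
\end{proof}

Let $m$ range over finite multisets of points of $\sigma$, and put $\den{Q}^m=\prod_{a\in m}\den{Q}_a$. Given a context $C$ for programs of type $\sigma$, fill its holes with an atomic term whose denotation is a family of fresh variables. By Lemma~\ref{lem:basic}, this yields coefficients $C_m\in[0,\infty]$ such that, for every closed parametric $Q$,
\begin{equation}\label{eq:ctx}
\den{C[Q];\star}_\tru=\sum_mC_m\den{Q}^m .
\end{equation}

\subsection{A Context Lemma}
The next lemma is a standard one~\cite{MT,BB}; we include a proof because its case analysis is needed again. For programs, write $M\leq_eN$ if $\Prb(E[M])\leq\Prb(E[N])$ for all closed evaluation contexts $E$.

Suppose that the only free variable of $Q$ is $x$, of function type. Then $Q$ is a value, or has the form $E[xU]$, or makes a \emph{uniform step}: a reduction step that commutes with the substitution of any value for $x$.

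\begin{lemma}\label{lem:ciu}
\begin{enumerate}
\item Let $V,W$ be closed values of function type with $VU\leq_eWU$ for all closed values $U$. Then $\Prb(Q[V/x])\leq\Prb(Q[W/x])$ for every $Q$ with no free variable but $x$.
\item $\Gamma\vdash M\leq N:\sigma$ iff $M\xi\leq_eN\xi$ for all $\Gamma$-closures $\xi$. Hence also $\Gamma\vdash M\leq N:\sigma$ iff $M\xi\leq N\xi$ for all $\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim we prove $\Prb_n(Q[V/x])\leq\Prb(Q[W/x])$ by induction on $n$. If $Q$ is a value, the right side is $1$. Otherwise the left side is $0$ when $n=0$, so let $n>0$. If $Q$ makes a uniform step, apply the induction hypothesis to its reducts. If $Q=E[xU]$, then $Q'=E[VU]$ makes a uniform step and $Q'[V/x]=Q[V/x]$. So
\[
\Prb_n(Q[V/x])\leq\Prb(Q'[W/x])\leq\Prb(Q[W/x]),
\]
the last inequality by the hypothesis on $V$ and $W$.

For the second claim, let $\Gamma$ consist of $x_1,\ldots,x_k$. From left to right, use the contexts $E[(\lambda x_1\ldots\lambda x_k.[\cdot])\,\xi(x_1)\cdots\xi(x_k)]$. Conversely, put $\bar M=\lambda x_1\ldots\lambda x_k.\lambda y.M$ with $y$ fresh, and similarly $\bar N$. Applying the first claim to each abstraction, from the innermost outwards, we get $\Prb(Q[\bar M/x])\leq\Prb(Q[\bar N/x])$ for all $Q$. Take $Q=C[x\,x_1\cdots x_k\,\star]$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:adeq}, the two sides are $\Prb(C[M])$ and $\Prb(C[N])$.
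\end{proof}

\section{Full Abstraction, Query by Query}
Points have shapes too. For a point $a$ with atoms $(\ell_1,b_1),\ldots,(\ell_n,b_n)$, and for a multiset $m$ of points, put
\[
\sh(a)={\bullet}\sh(b_1)+\cdots+{\bullet}\sh(b_n),\qquad\sh(m)=\sum_{a\in m}{\bullet}\sh(a).
\]
The $\ell_i$, which describe arguments or selectors, are ignored. We show that contexts and tests both see exactly the monomials $\den{M}^m$ of the appropriate shape.

\subsection{Every Query Forest Is a Sum of Monomials}
\begin{proposition}\label{prop:forest}
For every context $C$, program $M$ and forest $F$,
\[
\Prb(C,M,F)=\sum_{\sh(m)=F}C_m\den{M}^m .
\]
In particular, $\sum_F\Prb(C,M,F)=\Prb(C[M])$.
\end{proposition}
\begin{proof}
We imitate the monitor by a parametric term that guesses the position in $F$ of each query. Put a root $o$ above $F$ to obtain a tree $T$, and take one parameter $\theta_w$ for each node $w$ of $F$. By induction from the leaves of $T$, define
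\[
\gd_v(Q)=\textstyle\bigoplus_{w\text{ child of }v}\theta_w\,\watch'_w(Q),
\]
where $\watch'_w$ is $\watch_w$ with $\gd_w$ in place of $\qry_w$. The branch $w$ is taken with weight $\zeta_w=2^{-i}\theta_w$, where $i$ is the position of $w$ in a fixed ordering of the children of its parent.

For a forest $G$, let $H_v(G)=\sum_\varphi\prod_{u\in G}\zeta_{\varphi(u)}$. The sum is over the maps $\varphi$ from $G$ to $T$ that send roots to children of $v$, and children of $u$ to children of $\varphi(u)$. Then
\[
H_v(\emptyset)=1,\qquad H_v(G+G')=H_v(G)H_v(G'),\qquad H_v({\bullet}G)=\sum_{w\text{ child of }v}\zeta_wH_w(G).
\]
We compute the convergence probability of an instance of $C[\gd_o(M)]$ in two ways.

\emph{Operationally.} Given a map $\varphi$ on the names created so far, with $\varphi(o)=o$, translate a monitored term by replacing each $\qry_u$ with $\gd_{\varphi(u)}$. This commutes with substitution and preserves values, non-values and evaluation contexts. Steps other than queries correspond one to one. A query creating a child $u'$ of $u$ corresponds to choosing a child $\varphi(u')$ of $\varphi(u)$ and passing its coin, which has total weight $\zeta_{\varphi(u')}$; all other outcomes diverge. So the convergence probability is
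\begin{equation}\label{eq:oper}
\sum_G\Prb(C,M,G)\,H_o(G).
\end{equation}

\emph{Denotationally.} We claim that $\den{\gd_v(Q)}_a=H_v({\bullet}\sh(a))\den{Q}_a$, for any $Q$ in any environment, by induction from the leaves. Let $w$ be a child of $v$, and bind $r$ to $d$ in the body of $\watch'_w$. By the induction hypothesis, this body denotes the semantic value with the tag of $d$ and weights $H_w({\bullet}\sh(b))\,d_{(\ell,b)}$. Its coordinate at $a$ is therefore $H_w(\sh(a))\,d^a$. Hence $\den{\watch'_w(Q)}_a=H_w(\sh(a))\den{Q}_a$, and summing over $w$ proves the claim. By~\eqref{eq:ctx}, the convergence probability is
\begin{equation}\label{eq:deno}
\sum_mC_m\den{M}^m\,H_o(\sh(m)).
\end{equation}

By Lemma~\ref{lem:id}, \eqref{eq:oper} and~\eqref{eq:deno} are the same series. The monomial $\prod_{w\in F}\theta_w$ arises in $H_o(G)$ exactly from the maps $\varphi$ that are bijections onto $F$, and these are the isomorphisms from $G$ to $F$. So its coefficient is positive if $G=F$ and zero otherwise. Comparing this coefficient in~\eqref{eq:oper} and~\eqref{eq:deno} gives the first statement. The second follows from~\eqref{eq:ctx} and Proposition~\ref{prop:adeq}.
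\end{proof}

\subsection{Every Monomial Is Read by Tests of Its Own Shape}
By induction on a point $a$ we define a test $t_a$, whose labels may be parametric, and a closed parametric value $W_a$. Each use of a previously defined test or value gets fresh parameters. For a selector $\ell$, let $W_\ell$ be the label $\ell$. If $a$ has atoms $(\ell_1,b_1),\ldots,(\ell_n,b_n)$, let
\[
t_a=\langle t_0,\ W_{\ell_1}\cdot\ev\cdot t_{b_1},\ \ldots,\ W_{\ell_n}\cdot\ev\cdot t_{b_n}\rangle .
\]
Here $t_0$ checks the tag of $a$: it is $c?\cdot\omega$ for a constant $c$, it is $\hd\cdot\omega$ for $\cons$, and it is $\omega$ otherwise. Clearly $\sh(t_a)=\sh(a)$.

For a constant, $W_c=c$. At a function type, with fresh parameters $\theta_i$, let
\[
W_a=\lambda x.\,\textstyle\bigoplus_{i=1}^n\theta_i\,(t_{\ell_i}\on{\hat x};W_{b_i}).
\]
For a pair or a cons, $W_a$ is the value whose component under $\sel$ is $\bigoplus_{i:\ell_i=\sel}\theta_iW_{b_i}$.

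For points $a,a'$ of the same type, put
\[
r_a(a')=\val(\lambda x.\,t_a\on{\hat x})_{(a',\tru)},\qquad w_a(a')=\val(W_a)^{a'} .
\]
For selectors, let $r_\ell(\ell')=w_\ell(\ell')$ be $1$ if $\ell=\ell'$ and $0$ otherwise. For a series attached to a parametric test or value, $\tp$ denotes the coefficient of the product of all the parameters of that test or value, each to the first power.

\begin{lemma}\label{lem:read}
The numbers $\tp\,r_a(a')$ and $\tp\,w_a(a')$ are finite and positive if $a'=a$, and zero otherwise.
\end{lemma}
\begin{proof}
We use induction on $a$. Both series vanish if $a'$ and $a$ have different tags, so we consider only points $a'$ with the tag of $a$. Binding $x$ to the generic value in $t_a\on{\hat x}$, the semantic clauses give
\[
\sum_{a'}r_a(a')X^{a'}=\prod_{i=1}^n\sum_{(\ell,b)}w_{\ell_i}(\ell)\,r_{b_i}(b)\,X_{(\ell,b)} .
\]
The $2n$ families $w_{\ell_i}$ and $r_{b_i}$ have disjoint sets of parameters, so $\tp$ can be taken in each of them separately. By the induction hypothesis, what remains on the right is a finite positive multiple of $\prod_iX_{(\ell_i,b_i)}=X^a$. This proves the claim for $r_a$.

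For $w_a$, the clauses give constants $\varepsilon_i>0$ such that
\[
\val(W_a)_{(\ell,b)}=\sum_{i=1}^n\varepsilon_i\theta_i\,r_{\ell_i}(\ell)\,w_{b_i}(b).
\]
The series $w_a(a')$ is a product of such sums, one for each atom of $a'$. In its expansion, each $\theta_i$ occurs exactly once only if the chosen summands define a bijection between the atoms of $a'$ and the indices $1,\ldots,n$. For such a bijection, the remaining parameters again fall into disjoint sets. By the induction hypothesis, its contribution to $\tp$ is finite and positive if it matches each $i$ with an atom equal to $(\ell_i,b_i)$, and zero otherwise. There are finitely many bijections, and a matching one exists iff $a'=a$.
\end{proof}

For $m=[a_1,\ldots,a_n]$ let $t_m=\langle\ev\cdot t_{a_1},\ldots,\ev\cdot t_{a_n}\rangle$, with disjoint parameters, and let $t_m=\omega$ if $n=0$. Then $\sh(t_m)=\sh(m)$, and
$\den{t_m\on{M}}_\tru=\prod_i\sum_ar_{a_i}(a)\den{M}_a$. By Lemma~\ref{lem:read} there is $\kappa_m\in(0,\infty)$, independent of $M$, such that
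\begin{equation}\label{eq:top}
\tp\,\den{t_m\on{M}}_\tru=\kappa_m\den{M}^m .
\end{equation}

\subsection{The Theorem}
\begin{theorem}[Full Abstraction, Query by Query]\label{thm:main}
Let $M,N$ be programs of any type $\sigma$, and let $F$ be a forest. The following are equivalent:
\begin{enumerate}
\item $\suc(M,t)=\suc(N,t)$ for every test $t$ of shape $F$;
\item $\den{M}^m=\den{N}^m$ for every $m$ of shape $F$;
\item $\Prb(C,M,F)=\Prb(C,N,F)$ for every context $C$.
\end{enumerate}
If $\sigma$ is first-order, they remain equivalent with $\leq$ in place of $=$.
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ Every instance of $t_m$ is a test of shape $F$. By Lemma~\ref{lem:test} and Proposition~\ref{prop:adeq}, the series $\den{t_m\on{M}}_\tru$ and $\den{t_m\on{N}}_\tru$ take the same finite value at every dyadic point. Now apply Lemma~\ref{lem:id} and~\eqref{eq:top}.

If $\sigma$ is first-order, all the arguments in $t_m$ are constants, so $t_m$ has no parameters. Then~\eqref{eq:top} reads $\suc(M,t_m)=\kappa_m\den{M}^m$, and inequalities are preserved as well.

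$(2\Rightarrow3)$ This is Proposition~\ref{prop:forest}, whose coefficients are nonnegative.

$(3\Rightarrow1)$ By Lemma~\ref{lem:test} and the last statement of Proposition~\ref{prop:forest}, we have $\Prb(t\on{[\cdot]},M,\sh(t))=\suc(M,t)$, and likewise for $N$.
\end{proof}

Say that $C$ \emph{separates $M$ from $N$ with $k$ queries} if $\Prb(C[M])\neq\Prb(C[N])$ and no run of $C$ on $M$ or on $N$ makes more than $k$ queries.

\begin{corollary}\label{cor:k}
Some context separates $M$ from $N$ with $k$ queries iff some test with at most $k$ occurrences of $\ev$ has different success probabilities on them. If there is no such test, then for every context $C$
\[
|\Prb(C[M])-\Prb(C[N])|\leq\max_{Q\in\{M,N\}}\ \sum_{|F|>k}\Prb(C,Q,F).
\]
\end{corollary}
\begin{proof}
A separating test gives a separating context by Lemma~\ref{lem:test}. If there is none, Theorem~\ref{thm:main} shows that the terms with $|F|\leq k$ cancel in $\sum_F\Prb(C,M,F)-\sum_F\Prb(C,N,F)$. This gives the bound, whose right side is $0$ for a context with $k$ queries.
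\end{proof}

The main theorem of~\cite{CDL14} is the limiting case.

\begin{corollary}\label{cor:fa}
$\Gamma\vdash M\equiv N:\sigma$ iff $M\xi\sim N\xi$ for all $\Gamma$-closures $\xi$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:ciu} it suffices to treat programs. Equivalent programs agree on all tests by Lemma~\ref{lem:test}. The converse follows from Theorem~\ref{thm:main} by summing over $F$. Conclude by Proposition~\ref{prop:vb}.
\end{proof}

\subsection{Back to the First Example}
A test with at most five evaluations cannot see both the ciphertext and an answer of the oracle for the same key. The ciphertext alone is a uniform bit in both $A_1$ and $A_2$, and the oracle alone is the same in both. So all such tests agree, and by Corollary~\ref{cor:k} the attack with six queries is optimal among all contexts.

No two levels of the hierarchy coincide. For $k\geq1$, let $M$ draw a uniform string of $k$ bits of even parity and return its lookup function, of type $\ity\to\bty$. Let $N$ do the same with odd parity. Any $k-1$ bits are uniform, so $M$ and $N$ agree on tests with at most $k$ evaluations. The context that reads all the bits and converges when the parity is even makes $k+1$ queries. It attains the bound of Corollary~\ref{cor:k}, with both sides equal to $1$.

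\section{The Asymmetric Case}
One would like to have the contextual preorder characterized on the same chain, at all types. In this section we determine exactly when this is possible.

\subsection{First-Order Types}
\begin{proposition}\label{prop:fo}
Let $\sigma$ be first-order and $\Gamma$ arbitrary. Then $\Gamma\vdash M\leq N:\sigma$ iff $\suc(M\xi,t)\leq\suc(N\xi,t)$ for all $\Gamma$-closures $\xi$ and all tests $t$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:ciu} it suffices to treat programs. From left to right use Lemma~\ref{lem:test}. From right to left, sum the inequalities of Theorem~\ref{thm:main} over $F$.
\end{proof}

As an illustration, take the pair used in~\cite{CDL14} to refute the completeness of similarity: $\lambda x.\lambda y.(\Omega\oplus I)$ and $\lambda x.((\lambda y.\Omega)\oplus(\lambda y.I))$, where $I$ is the identity on $\bty$ and $x,y$ are boolean. Suppose that a test calls the inner function $j\geq1$ times, and succeeds on $\lambda y.I$ with probability $p$. Then it succeeds with probability $2^{-j}p$ on $\lambda y.(\Omega\oplus I)$, and with average probability $p/2$ on $\lambda y.\Omega$ and $\lambda y.I$. If $j=0$, it cannot tell the three functions apart. Success probabilities are monotone under prefixing and conjunction, so the first program is contextually below the second.

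\subsection{Isomorphic Chains, Different Preorders}
\begin{definition}
Two pairs of programs $(M,N)$ and $(M',N')$ are \emph{twins} if there are a permutation $\pi$ of the labels and a bijection $f$, from the states reachable from $M$ or $N$ onto those reachable from $M'$ or $N'$, such that
\[
f(M)=M',\qquad f(N)=N',\qquad\mathcal P(f(s),\pi(l),f(s'))=\mathcal P(s,l,s')\quad\text{for all }s,l,s'.
\]
A relation on programs is \emph{label-blind} if, whenever it contains a pair, it contains all the twins of that pair on which it is defined.
\end{definition}
Any relation defined from the reachable part of a chain, without looking inside the labels, is label-blind. This covers similarity for any lifting of relations to distributions that is invariant under isomorphism. It also covers the preorder induced by any language of tests or modal formulas that treats all labels alike.

Fix a type $\tau\to\rho$ with $\tau$ not ground. For each type, let $e$ be the value $\tru$, $0$, $\lambda y.\Omega$, $\langle\Omega,\Omega\rangle$ or $\nil$, as appropriate. A value of type $\tau$ can hold a suspended computation:
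\[
\begin{array}{l|lll}
\tau & \text{function} & \text{product} & \text{list}\\\hline
\force(U) & Ue;\star & \fst\,U;\star & \hd\,U;\star\\
\delay(Q) & \lambda y.(Q;e) & \langle Q;e,\ \Omega\rangle & (Q;e)::\Omega
\end{array}
\]
For a closed value $U$ of type $\tau$, put $p(U)=\Prb(\force(U))$. Then $p(\delay(Q))=\Prb(Q)$. Next, let
\[
\crit(U)=(\fix{r}\lambda y.\,\force(U)\oplus(r\star;r\star))\,\star .
\]
A run of $\crit(U)$ consists of a finite full binary tree of choices, with a run of $\force(U)$ at each leaf. A tree with $j$ leaves has weight $2^{1-2j}$, and the number of such trees is the Catalan number $\mathrm{Cat}_{j-1}$. So $\Prb(\crit(U))=h(p(U))$, where
\begin{equation}\label{eq:h}
h(p)=\sum_{j\geq1}\mathrm{Cat}_{j-1}\,2^{1-2j}p^j=1-\sqrt{1-p}.
\end{equation}
With $B(g)=\force(g);e$, consider the following programs of type $\tau\to\rho$:
\[
V_0=\lambda g.B(g),\quad V_{1/2}=\lambda g.\,e\oplus B(g),\quad V_1=\lambda g.e,\quad M=V_{1/2},\quad N=(V_0\oplus V_1)\oplus V_1 .
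\]
Define $V'_u$, $M'$ and $N'$ in the same way from $B'(g)=\crit(g);e$. The only possible result of $V_uU$ is $e$, returned with probability $u+(1-u)p(U)$. For $V'_uU$ the probability is $u+(1-u)h(p(U))$.

\begin{lemma}\label{lem:not}
$M\not\leq N$.
\end{lemma}
\begin{proof}
Let $U_0=\delay(\Omega)$ and $U_{j+1}=\delay(xU_j)$. With $V_u$ substituted for $x$, induction gives $p(U_j)=1-(1-u)^j$. So $\letin{x}{[\cdot]}{xU_2}$ converges with probability $7/8$ on $M$ and $3/4$ on $N$.
\end{proof}

\begin{lemma}\label{lem:yes}
$M'\leq N'$.
\end{lemma}
\begin{proof}
For a term $Q$ with no free variable but $x:\tau\to\rho$, put
\[
a(Q)=\Prb(Q[V'_0/x]),\qquad b_n(Q)=\Prb_n(Q[V'_{1/2}/x]),\qquad c(Q)=\Prb(Q[V'_1/x]).
\]
Since $V'_0U\leq_eV'_1U$ for all $U$, Lemma~\ref{lem:ciu} gives $a(Q)\leq c(Q)$. We prove by induction on $n$ that, for all $Q$,
\begin{equation}\label{eq:inv}
b_n(Q)\leq\tfrac14a(Q)+\tfrac34c(Q).
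\end{equation}
If $Q$ is a value, the right side is $1$. Otherwise $b_0(Q)=0$, so let $n>0$. If $Q$ makes a uniform step, average the induction hypotheses for its reducts.

There remains $Q=E[xU]$. Put $Q_1=\force(U)$, $Q_2=E[e]$ and $H=h(a(Q_1))$. Then
\[
a(Q)=H\,a(Q_2),\qquad c(Q)=c(Q_2).
\]
A run of $Q[V'_{1/2}/x]$ makes a $\beta$-step and a choice, possibly runs $\crit(U)$, and then continues with $Q_2$. If it has length at most $n$, all the runs of $Q_1$ and $Q_2$ inside it have length at most $n-1$. So, by~\eqref{eq:h},
\[
b_n(Q)\leq\bigl(\tfrac12+\tfrac12h(b_{n-1}(Q_1))\bigr)\,b_{n-1}(Q_2).
\]
The induction hypothesis and $c(Q_1)\leq1$ give $1-b_{n-1}(Q_1)\geq\frac14(1-a(Q_1))$. Taking square roots,
\[
\tfrac12+\tfrac12h(b_{n-1}(Q_1))=1-\tfrac12\sqrt{1-b_{n-1}(Q_1)}\leq1-\tfrac14\sqrt{1-a(Q_1)}=\tfrac14H+\tfrac34 .
\]
Using the induction hypothesis for $Q_2$ as well, we obtain
\begin{align*}
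b_n(Q)&\leq\bigl(\tfrac14H+\tfrac34\bigr)\bigl(\tfrac14a(Q_2)+\tfrac34c(Q_2)\bigr)\\
&=\tfrac14H\,a(Q_2)+\tfrac34c(Q_2)-\tfrac3{16}(1-H)\bigl(c(Q_2)-a(Q_2)\bigr)
\ \leq\ \tfrac14a(Q)+\tfrac34c(Q).
\end{align*}
This proves~\eqref{eq:inv}. Taking $Q=E[x]$ with $E$ closed and letting $n$ grow, we get $M'\leq_eN'$. Lemma~\ref{lem:ciu} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:twins}
$(M,N)$ and $(M',N')$ are twins, through a permutation that moves only values of type $\tau$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of convergence probabilities of programs. It is the set of limits of computable nondecreasing sequences $(q_n)$ of dyadic numbers in $[0,1]$. Indeed, $\Prb_n(Q)$ is such a sequence. Conversely, the language computes all computable functions on numerals. So a program can draw the bits of a uniform $X\in[0,1]$ one by one, and stop at the first $n$ for which the first $n$ bits guarantee $X\leq q_n$. It stops with probability $\lim q_n$.

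The function $h$ is an increasing bijection of $[0,1]$, with inverse $q\mapsto2q-q^2$. The set $\Pi$ is closed under $h$, by the program $\crit(\delay(Q))$. It is closed under the inverse, by the description just given. So $h(\Pi)=\Pi$.

Each $q\in\Pi$ equals $p(U)$ for a countable infinity of values $U$: pad $Q$ in $\delay(Q)$ with copies of $\star$. Hence there is a permutation $\pi$ of the closed values of type $\tau$ such that
\[
h(p(\pi U))=p(U)\qquad\text{for all }U.
\]
Extend it by the identity to all other labels.

The states reachable from $M$ or $N$ are $M$, $N$, the three $\hat V_u$, the programs $B(U)$ and $e\oplus B(U)$, the states $e$ and $\hat e$, and possibly some copies of $\Omega$ of types smaller than $\rho$. They are pairwise distinct, and the primed side has the corresponding list. Let $f$ send $M$, $N$ and $\hat V_u$ to their primed versions, $B(U)$ to $B'(\pi U)$, and $e\oplus B(U)$ to $e\oplus B'(\pi U)$. Let it fix the remaining states.

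Transitions from $\hat V_u$ under $U$ correspond to those from $\hat V'_u$ under $\pi U$. Evaluation transitions correspond because $\sem{B(U)}=\sem{B'(\pi U)}$. Finally, $\hat e$ treats all arguments of a given type alike.
\end{proof}

We can now state the dichotomy.

\begin{theorem}[The Range of Inequational Full Abstraction]\label{thm:dich}
For a type $\sigma$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is first-order;
\item for every $\Gamma$, we have $\Gamma\vdash M\leq N:\sigma$ iff $\suc(M\xi,t)\leq\suc(N\xi,t)$ for all $\xi$ and $t$;
\item the contextual preorder on programs of type $\sigma$ is label-blind.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1\Rightarrow2)$ is Proposition~\ref{prop:fo}. For $(2\Rightarrow3)$, observe that for twins $\suc(f(s),\pi t)=\suc(s,t)$, where $\pi t$ is $t$ with its labels renamed.

For $(3\Rightarrow1)$, suppose that $\sigma$ is not first-order. By induction on $\sigma$ we construct twins of type $\sigma$ with $M\not\leq N$ and $M'\leq N'$. The permutation will move only values of one non-ground type, and the bijection will fix every reachable $\Omega$.

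If $\sigma=\tau\to\rho$ with $\tau$ not ground, use Lemmas~\ref{lem:not}, \ref{lem:yes} and~\ref{lem:twins}. Otherwise $\sigma$ is $\gamma\to\sigma'$, or a product with a factor $\sigma'$, or $[\sigma']$, where $\sigma'$ is not first-order. Take the twins of type $\sigma'$ and put them in the context $J$ given, respectively, by
\[
\lambda y.[\cdot],\qquad\langle[\cdot],\Omega\rangle\ \text{ or }\ \langle\Omega,[\cdot]\rangle,\qquad[\cdot]::\Omega .
\]
Then $J[M']\leq J[N']$, since $\leq$ is preserved by contexts. Applying $J[Q]$ to $e$, or applying the appropriate selector to it, gives a term with the denotation of $Q$. So $J[M]\leq J[N]$ would imply $M\leq N$, and it therefore fails.

The newly reachable states are $J[M]$, $J[N]$, their evaluated copies, and possibly a copy of $\Omega$. The new transitions are labelled by types, $\ev$, selectors and ground values, all of which $\pi$ fixes. So $f$ extends, and the new pairs are twins.
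\end{proof}

At the types excluded by the theorem, conjunctive tests are \emph{unsound}. Indeed, the pair $(M',N')$ above is ordered by all tests, hence so is its twin $(M,N)$, yet $M\not\leq N$. More generally, every label-blind relation on such a type is unsound on $(M,N)$ or incomplete on $(M',N')$.

\section{Conclusions}
The correspondence between contexts and tests found in~\cite{CDL14} preserves the whole pattern of interaction with a program. As far as equalities are concerned, tests with closed arguments are optimal observers at every type: they need exactly as many queries as the best context. For inequalities, the same tests are fully abstract at first-order types. At all the other types, the reachable Markov chain up to isomorphism does not determine the contextual preorder.

We do not give a new characterization of the preorder at those types. Theorem~\ref{thm:dich} shows that any such characterization must depend on what the arguments are, as environmental similarity~\cite{SV} does. Theorem~\ref{thm:main}, for its part, is about exact equality of probabilities. A version in which tests agree only up to a small error would be needed for applications to statistical security, and we leave it open.

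\end{document}
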